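\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T^d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}

\begin{document}
\title{Global weak solutions and a sharp compactness threshold\\ for the inviscid FENE dumbbell model with center diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the FENE dumbbell model with center diffusion and no solvent viscosity on $\T$, $d\ge2$. We show that finite extensibility restricts the oscillations of the velocity. Along a sequence of flows with bounded energy, bounded entropy dissipation and velocities bounded in some $L^q$ with $q>2$, the weak limit of $|u^n-u|^2$ is pointwise at most $d(d+2)(k-1)_+$, where $k$ is the spring constant. For $k\le1$ this gives strong compactness without any bound on the velocity gradient. For every $k>1$ we prove that compactness fails. As a consequence, for $k\le1$ we construct global weak solutions, with the full drag term and the energy inequality, for all data of finite energy and entropy. The existence result requires a superlinear friction of order zero, which may vanish below an arbitrarily large speed.
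\end{abstract}

\tableofcontents

\section{Introduction}
Let $d\ge2$, $\T=\mathbb R^d/\mathbb Z^d$, and let $B$ be the unit ball of $\mathbb R^d$. We consider the finitely extensible nonlinear elastic (FENE) dumbbell model with center diffusion:
\begin{align}\label{eq0}
\left\{\begin{array}{l}
\partial_tu+\dv(u\otimes u)+\nabla P+F(u)=\dv\tau+\nu\Delta u,\qquad \dv u=0,\\[1ex]
\partial_t\psi+u\cdot\nabla_x\psi+\dv_R(\nabla u\,R\,\psi)=\Delta_x\psi+\dv_R\big(\psi_\infty\nabla_R\frac{\psi}{\psi_\infty}\big),\\[1ex]
\tau=\int_B(\nabla_R\mathcal U\otimes R)\,\psi\,dR-\mathrm{Id},\qquad (u,\psi)|_{t=0}=(u_0,\psi_0).
\end{array}\right.
\end{align}
Here $u(t,x)$ is the velocity and $(\nabla u)_{ij}=\partial_ju_i$. The function $\psi(t,x,\cdot)$ is the probability density of the elongation $R\in B$, and it satisfies the no-flux condition on $\partial B$. For a spring constant $k>0$ we put
$$\beta(R)=1-|R|^2,\qquad \mathcal U=-k\log\beta,\qquad \psi_\infty=\beta^k\Big/\int_B\beta^k\,dR,\qquad f=\psi/\psi_\infty .$$
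We are interested in the inviscid case $\nu=0$. The term $F(u)$ is a friction. It is either zero, or a locally Lipschitz map such that, for some $q>2$ and $c_F,C_F>0$,
\begin{align}\label{F}
F(v)\cdot v\ge\max\{0,\ c_F|v|^q-C_F\},\qquad |F(v)|\le C_F(1+|v|^{q-1}).
\end{align}
Examples are the quadratic drag $c|v|v$ and the map $(|v|-V)_+v$, which vanishes for $|v|\le V$.

\subsection{The inviscid Oldroyd-B models.}
For the Hookean potential, the second moment of $\psi$ solves the Oldroyd-B equation. In the plane, with $\nu=0$ and stress diffusion, T. M. Elgindi and F. Rousset \cite{ER} obtained global solutions for small data, and for large data when the bilinear term is dropped. W. Deng, Z. Luo and Z. Yin \cite{DLY} constructed global weak solutions with vorticity in $L^p$ for the co-rotation model, and with small $H^1$ data for the full drag. In these works compactness comes from an estimate of the vorticity. No such estimate is available in three dimensions, or for data that merely have finite energy.

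\subsection{The FENE dumbbell models.}
For $\nu>0$, large-data weak solutions are due to J. W. Barrett and E. S\"uli \cite{BS} with center diffusion and $k>1$, and to N. Masmoudi \cite{M13} without center diffusion and for all $k>0$. Both proofs use the viscous bound on $\nabla u$. At the end of \cite{M13} it is asked whether the FENE system may behave better than the Newtonian equation. For $\nu=0$, local strong solutions were obtained by Z. Luo, W. Luo and Z. Yin \cite{LLY}, and solutions near equilibrium were studied by Z. Yao and R. Yu \cite{YY}. The value $k=1$ is known to separate two types of boundary behavior of $\psi$, see \cite{LL,M08}.

\subsection{Weak solutions of the Euler equation.}
Approximate solutions of the Euler equation with bounded energy can lose compactness by oscillation or by concentration \cite{DM}. A friction satisfying \eqref{F} prevents concentration but not oscillation, as high frequency shear flows show. Strong convergence of inviscid limits is therefore usually derived from an assumed bound on a fractional derivative of the velocity \cite{CG}. Admissible weak solutions of the Euler equation have recently been built by convex integration \cite{Adm,CZZ}. That method works by adding oscillations, and does not address the coupling with the Fokker--Planck equation.

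\subsection{Main results.}
Write $\Omega_T=(0,T)\times\T$ and $Q=\T\times B$. The entropy and its local dissipation are
$$H(\psi)=\int_Q\psi\log f\,dRdx\ge0,\qquad \D(t,x)=4\int_B\psi_\infty\big(|\nabla_x\sqrt f|^2+|\nabla_R\sqrt f|^2\big)dR .$$
We write $\psi\in\mathcal X_T$ if $\psi\ge0$, $\int_B\psi\,dR=1$ a.e., $H(\psi)\in L^\infty(0,T)$ and $\D\in L^1(\Omega_T)$. For such $\psi$, an integration by parts and the Cauchy--Schwarz inequality give
\begin{align}\label{tau}
\tau=\int_B\psi_\infty\nabla_Rf\otimes R\,dR,\qquad |\tau|+\int_B|\nabla_x\psi|\,dR\le C\D^{\frac12}.
\end{align}
Thus for $u\in L^2(\Omega_T)$ the Fokker--Planck equation makes sense in the form
\begin{align}\label{FP}
\int_0^T\!\!\int_Q\Big(\psi(\partial_t\varphi+u\cdot\nabla_x\varphi)-u_i\partial_{x_j}(\psi R_j\partial_{R_i}\varphi)-\nabla_x\psi\cdot\nabla_x\varphi-\psi_\infty\nabla_Rf\cdot\nabla_R\varphi\Big)=0
\end{align}
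for all $\varphi\in C_c^\infty((0,T)\times\T\times\overline B)$. Repeated indices are summed.

\begin{defi}\label{def}
A pair $(u,\psi)$ is a weak solution of \eqref{eq0} on $[0,T]$ if the following hold.\\
(1) $u\in C_w([0,T];L^2)$ is divergence-free, $\sqrt\nu\,\nabla u\in L^2(\Omega_T)$, $\psi\in\mathcal X_T\cap C_w([0,T];L^1(Q))$, and the initial data are attained.\\
(2) The first equation of \eqref{eq0} holds against smooth divergence-free test fields, and \eqref{FP} holds.\\
(3) For every $t\in[0,T]$,
\begin{align}\label{EI}
\tfrac12\|u(t)\|_{L^2}^2+H(\psi(t))+\int_{\Omega_t}\big(\nu|\nabla u|^2+F(u)\cdot u+\D\big)\le E_0:=\tfrac12\|u_0\|_{L^2}^2+H(\psi_0).
\end{align}
It is a global weak solution if this is true for every $T$.
\end{defi}

\begin{theo}\label{th1}
Let $d\ge2$, $\nu=0$, $0<k\le1$, and let $F$ satisfy \eqref{F}. Let $u_0\in L^2(\T)$ be divergence-free, and let $\psi_0\ge0$ satisfy $\int_B\psi_0\,dR=1$ and $H(\psi_0)<\infty$. Then \eqref{eq0} has a global weak solution.
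\end{theo}

\begin{rema}
There is no assumption of smallness, symmetry or co-rotation, and none on the vorticity. The solution is a strong limit of Galerkin approximations. To our knowledge, this is the first global existence theorem for arbitrary finite-energy data for a three-dimensional micro-macro model whose momentum equation has no viscous term.
\end{rema}

\begin{rema}
Take $F(v)=(|v|-V)_+v$. Then the solution satisfies the frictionless system with the force $g=-F(u)$. By \eqref{EI}, $\|g\|_{L^1((0,\infty)\times\T)}\le E_0/V$, and at each time $g$ vanishes outside a set of measure at most $2E_0/V^2$. The number $V$ can be as large as we wish.
\end{rema}

Theorem \ref{th1} rests on the following property of the Fokker--Planck equation, valid for all spring constants. We call $(u,\psi)$ a \emph{regular pair} if $u\in L^\infty_T(L^2)\cap L^2_T(H^1)$ is divergence-free, $\psi\in\mathcal X_T$, and \eqref{FP} holds. Its size is
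$$\mathcal N(u,\psi)=\|u\|_{L^\infty_T(L^2)}+\|H(\psi)\|_{L^\infty(0,T)}+\|\D\|_{L^1(\Omega_T)},$$
which does not involve $\nabla u$.

\begin{theo}\label{th2}
Let $d\ge2$ and $k>0$. Let $(u^n,\psi^n)$ be regular pairs such that, for some $q>2$ and $s>1$,
\begin{align}\label{hyp}
\sup_n\Big(\mathcal N(u^n,\psi^n)+\|u^n\|_{L^q(\Omega_T)}+\|\partial_tu^n\|_{L^s_T(W^{-1,s})}\Big)<\infty .
\end{align}
If $u^n\rightharpoonup u$ in $L^q(\Omega_T)$ and $|u^n-u|^2\rightharpoonup\E$ in $L^{q/2}(\Omega_T)$, then
\begin{align}\label{cap}
\E\le d(d+2)(k-1)_+\qquad\text{a.e. in }\Omega_T .
\end{align}
In particular, for $0<k\le1$ the sequence $(u^n)$ is relatively compact in $L^2(\Omega_T)$.
\end{theo}

The threshold $k=1$ is exact.

\begin{theo}\label{th3}
For every $k>1$ there is $\lambda>0$ with the following property. The shear flows $u^n=\lambda\sin(2\pi nx_2)e_1$, together with the solutions $\psi^n$ of the Fokker--Planck equation issued from $\psi_\infty$, are regular pairs satisfying \eqref{hyp} for every $T$. For this sequence $\E=\lambda^2/2>0$.
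\end{theo}

For the usual model, without friction, we obtain a statement on the inviscid limit.

\begin{coro}\label{cor}
Let $F=0$, and let $(u^\nu,\psi^\nu)$ be weak solutions of \eqref{eq0} on $[0,T]$ with fixed data and $\nu\to0$. Suppose that $u^\nu$ is bounded in $L^q(\Omega_T)$ for some $q>2$. Then every limiting Reynolds stress $\lim u^\nu\otimes u^\nu-u\otimes u$ has trace at most $d(d+2)(k-1)_+$ a.e. If $k\le1$, a subsequence converges strongly in $L^2\times L^1$ to a weak solution with $\nu=0$.
\end{coro}

\begin{rema}
The bound \eqref{cap} does not depend on the data. It becomes void as $k\to\infty$, the regime from which the Oldroyd-B model is derived. Two questions remain open here. We do not prove existence for $k>1$. We also do not remove the friction from Theorem \ref{th1}, where its only role is to give the $L^q$ bound in \eqref{hyp}.
\end{rema}

\subsection{Motivations and main ideas.}
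We begin with a formal argument, which is not used in the proofs. Suppose that $v^n=u^n-u$ oscillates. Center diffusion responds by displacing the elongation by $w^nR$, where $w^n=(-\Delta)^{-1}\nabla v^n$. The correlation between this displacement and the drag $\nabla v^nR$ acts as an extra diffusion in $R$, whose radial coefficient $a$ is comparable to $\E$. At a small distance $y$ from $\partial B$, the no-flux condition becomes
$$(1+a)\partial_y\psi=\frac ky\psi,\qquad\text{so that}\qquad\psi\sim y^{\frac k{1+a}} .$$
Since $\psi_\infty\sim y^k$, this profile has finite entropy dissipation only if $a=0$ or $a<k-1$.

An extra diffusion of this kind is known for prescribed velocities that are white in time. See \cite{MV} for its effect on the FENE equilibrium, and \cite{FT,BT} for rigorous scaling limits. In our setting the velocity is deterministic and unknown, and we use the effect to constrain it. There are two main difficulties.\\
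\textbf{1.} The dissipation $\D$ is weighted by $\psi$. Oscillations could be located where few dumbbells are close to full extension, and no useful pointwise lower bound for $\psi$ is available.\\
\textbf{2.} The drift $\nabla u^nR$ is only bounded in a space of negative order.

We proceed as follows.\\
\textbf{Step 1.} Following an idea of Nash \cite{Nash}, we bound $\log\psi$ in $L^2$ by the energy alone.\\
\textbf{Step 2.} We introduce the mass $M$ of the dumbbells that have a given direction and lie within a given distance of $\partial B$. The equation for $L=\log(1+M/\delta)$ has good quadratic terms that carry no weight, while the singular spring force enters it linearly.\\
\textbf{Step 3.} We identify the correlation between $\nabla L$ and $\nabla w^n$. This uses oscillating test functions \cite{Tar} and the truncation device of Boccardo and Murat \cite{BM}.\\
\textbf{Step 4.} We integrate the equation for $L$ across a boundary layer of logarithmic width about $\Lambda$. By Step 1 and Hardy's inequality, the increment of $L$ across the layer is asymptotically the same at almost every point. Comparing the terms of order $\Lambda$ gives \eqref{cap}.

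\smallskip
\noindent\textbf{Structure of the paper.} Section 2 contains two elementary lemmas. Section 3 gives the estimates for regular pairs. Theorem \ref{th2} is proved in Section 4, and the remaining results in Section 5.

\section{Preliminaries}
We denote by $\mathbb S$ the unit sphere of $\mathbb R^d$, with surface measure $d\theta$, and we set
$$p_0=1+\min\{k,1\}.$$
Weighted Hardy inequalities were used for the FENE model in \cite{M08,M13}. We need the following form.

\begin{lemm}\label{hardy}
If $\kappa>-1$ and $\kappa\ge\kappa'-2$, then for $g\in H^1_{loc}(B)$,
$$\int_B\beta^\kappa g^2\,dR\le C\int_B\beta^{\kappa'}|\nabla g|^2dR+C\int_{|R|<1/2}g^2\,dR .$$
In particular, for $\psi\in\mathcal X_T$ and $1\le p<p_0$,
\begin{align}\label{H1}
\int_B\beta^{-p}\psi\,dR\le C_p(1+\D).
\end{align}
\end{lemm}
\begin{proof}
For $\kappa>-1$ and $g(1)=0$, the classical Hardy inequality reads
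$$\int_0^1y^\kappa g^2dy\le4(\kappa+1)^{-2}\int_0^1y^{\kappa+2}|g'|^2dy .$$
We apply it along rays, after multiplying $g$ by a cutoff that vanishes near the origin and equals $1$ for $|R|\ge\frac12$. To get \eqref{H1}, take $g=\sqrt f$, $\kappa'=k$ and $\kappa=k-p$.
\end{proof}

\begin{lemm}\label{chain}
Let $m\ge0$ be locally integrable on an open subset of $\mathbb R_t\times\mathbb R^N$, with $\nabla\sqrt m\in L^2_{loc}$. Suppose that $\partial_tm=\dv\Phi+h$, where $h\in L^1_{loc}$ and $|\Phi|\le g\sqrt m$ with $g\in L^2_{loc}$. Then for $\delta>0$,
$$\partial_t\log(m+\delta)=\dv\frac{\Phi}{m+\delta}+\frac{\Phi\cdot\nabla m}{(m+\delta)^2}+\frac h{m+\delta}.$$
\end{lemm}
\begin{proof}
The identity holds for the space-time mollifications $m^\sigma,\Phi^\sigma,h^\sigma$. By the Cauchy--Schwarz inequality, $|\Phi^\sigma|^2\le m^\sigma(g^2)^\sigma$ and $|\nabla m^\sigma|^2\le4m^\sigma(|\nabla\sqrt m|^2)^\sigma$. Hence the quadratic term is locally equi-integrable, and Vitali's theorem lets us send $\sigma\to0$.
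\end{proof}
The lemma is local, so it also holds on $Q$ and, in charts, on $\T\times\mathbb S$.

\section{Global estimates}
\subsection{The logarithmic estimate}
\begin{prop}\label{log}
Let $(u,\psi)$ be a regular pair and $0<t_0<T$. Then $\|\log\psi\|_{L^2((t_0,T)\times Q)}$ is bounded by a constant depending only on $d,k,t_0,T$ and $\mathcal N(u,\psi)$.
\end{prop}
\begin{proof}
Let $0<\sigma<1$, $\ell=\log(\psi+\sigma)$ and $\vartheta=\psi/(\psi+\sigma)\in[0,1]$. Since $\int_B\psi\,dR=1$, we have $(|u|^2+|\nabla u|^2)\psi\in L^1$. So Lemma \ref{chain} applies to $\psi$, and we test the resulting equation with $\beta^2$. This is justified by approximating $\beta^2$ with $(\beta-1/j)_+^2$. With $G(t)=\int_Q\beta^2\ell$, we find
$$G'=\int_Q\beta^2|\nabla_x\ell|^2-\int_Qu_iR_j\,\partial_{R_i}\beta^2\,\partial_{x_j}\ell+\int_Q(\nabla_R\ell+\vartheta\nabla\mathcal U)\cdot(\beta^2\nabla_R\ell-\nabla\beta^2).$$
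In the second term we integrated by parts in $R$ and then in $x$. We have $|\nabla\beta^2|\le4\beta$ and $\beta|\nabla\mathcal U|\le2k$. Young's inequality therefore gives
\begin{align}\label{l1}
G'\ge\tfrac12\int_Q\beta^2|\nabla_{x,R}\ell|^2-C(1+\|u\|_{L^2}^2).
\end{align}

Let $\bar\ell$ be the mean of $\ell$ over $\T\times\{|R|<\frac12\}$. Lemma \ref{hardy} with $(\kappa,\kappa')=(0,2)$ and Poincar\'e's inequality yield
$$\|\ell-\bar\ell\|_{L^2(Q)}^2\le C\int_Q\beta^2|\nabla_{x,R}\ell|^2 .$$
The entropy controls $\int_Q\psi\log_+\psi$, and $\int_Q\psi=1$. Hence there is $c>0$ such that the set $\{c\le\psi\le1/c\}$ carries half of the mass, and so has measure at least $c/2$. On this set $|\ell|\le C$. It follows that $|\bar\ell|\le C+C\|\ell-\bar\ell\|_{L^2(Q)}$, and \eqref{l1} becomes
$$G'\ge c_1\|\ell\|_{L^2(Q)}^2-C\ge c_2G^2-C .$$
This Riccati inequality forces $G(t)\ge-C(1+1/t)$, while $G\le C$ because $\ell\le\psi$. Integrating over $(t_0,T)$ bounds $\ell$ in $L^2$ uniformly in $\sigma$. Fatou's lemma concludes the proof.
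\end{proof}

\begin{prop}\label{comp}
Let $(u^n,\psi^n)$ be regular pairs of bounded size. Along a subsequence, $\psi^n\to\psi$ in $L^1((0,T)\times Q)$. The limit belongs to $\mathcal X_T$, and $\log\psi\in L^2((t_0,T)\times Q)$ for every $t_0>0$.
\end{prop}
\begin{proof}
For each ball $B'\Subset B$, the sequence $\psi^n$ is bounded in $L^2_T(W^{1,1}(\T\times B'))$. By \eqref{tau} and \eqref{FP},
\begin{align}\label{dt}
\Big|\frac d{dt}\int_Q\psi^n\varphi\Big|\le C\|\varphi\|_{C^2}\big(1+\|u^n\|_{L^2}\big)\big(1+\|\D^n\|_{L^1(\T)}^{1/2}\big).
\end{align}
The Aubin--Lions--Simon lemma \cite{Sim} gives compactness in $L^1((0,T)\times\T\times B')$. The entropy bound makes the mass near $\partial B$ uniformly small. The properties of $\psi$ follow from lower semicontinuity, Fatou's lemma and Proposition \ref{log}.
\end{proof}

\subsection{The mass near full extension}
Write $R=e^{-y}\theta$ with $y>0$ and $\theta\in\mathbb S$. For $0<y\le1$, define
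$$\rho=e^{-dy}\psi,\qquad M=\int_0^y\rho\,dy',\qquad N=\int_0^ye^{2y'}\rho\,dy'=e^{2y}M-2\int_0^ye^{2y'}M\,dy' .$$
Then $\psi\,dR=\rho\,d\theta dy$. The function $M$ is nondecreasing in $y$, and $\int_{\mathbb S}M\,d\theta\le1$. The radial and angular parts of the drag are
$$\gamma=\theta\cdot\nabla u\,\theta,\qquad X=\nabla u\,\theta-\gamma\theta,\qquad\text{with}\quad\dv_\theta X=-d\gamma .$$
The radial diffusive flux is
\begin{align}\label{J}
J=e^{(2-d)y}\psi_\infty\partial_yf=e^{2y}\Big(\partial_y\rho+\Big(d-\frac{2k}{e^{2y}-1}\Big)\rho\Big).
\end{align}
Put $\G(t,x,\theta)=\int_0^1\big(|\nabla_x\rho|^2+|\nabla_\theta\rho|^2+J^2\big)\rho^{-1}dy$. Then $\int_{\mathbb S}\G\,d\theta\le C\D$, and the Cauchy--Schwarz inequality gives
\begin{align}\label{CS}
|\nabla_xM|^2+|\nabla_\theta M|^2+|\nabla_\theta N|^2\le CM\G,\qquad\int_{\mathbb S}\int_0^1|J|\,dyd\theta\le C\D^{\frac12}.
\end{align}

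\begin{lemm}\label{Leq}
Let $(u,\psi)$ be a regular pair, $\delta>0$ and $L=\log(1+M/\delta)$. For a.e. $y\in(0,1)$, the following holds in the sense of distributions on $\Omega_T\times\mathbb S$:
\begin{align}\label{L}
(\partial_t+u\cdot\nabla_x-\Delta_x)L={}&|\nabla_xL|^2+\gamma\partial_yL-X\cdot\nabla_\theta L+d\gamma(1-e^{-L})\\
&+\dv_\theta\frac{\nabla_\theta N}{M+\delta}+\frac{\nabla_\theta N\cdot\nabla_\theta M}{(M+\delta)^2}+\frac J{M+\delta}.\notag
\end{align}
\end{lemm}
\begin{proof}
In \eqref{FP}, take $\varphi=\phi(t,x,\theta)\int_y^\infty g(y')\,dy'$ with $g\in C_c^\infty(0,1)$. Since $g$ is arbitrary, for a.e. $y$ we obtain
$$(\partial_t+u\cdot\nabla_x-\Delta_x)M=\gamma\rho-\dv_\theta(XM)+\Delta_\theta N+J .$$
Here $\gamma\rho+J\in L^1$. By \eqref{CS} and $\int_{\mathbb S}M\,d\theta\le1$, each of the fluxes $uM$, $\nabla_xM$, $XM$, $\nabla_\theta N$ is $\sqrt M$ times a function in $L^2$. We apply Lemma \ref{chain} and use $M/(M+\delta)=1-e^{-L}$.
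\end{proof}

\section{Compactness of the velocity}
In this section $(u^n,\psi^n)$, $u$ and $\E$ are as in Theorem \ref{th2}. We may assume that $s\le2$ and that the conclusion of Proposition \ref{comp} holds. We pass to further subsequences when needed.

\subsection{The correctors}
Let $v^n=u^n-u$ and $w^n_{ij}=(-\Delta)^{-1}\partial_jv_i^n$. By the Calder\'on--Zygmund inequality, $w^n$ is bounded in $L^q_T(W^{1,q})$ and $\partial_tw^n$ is bounded in $L^s(\Omega_T)$. Moreover $w^n\rightharpoonup0$. Rellich's theorem and interpolation show that
\begin{align}\label{w0}
w^n\to0\quad\text{in }L^2(\Omega_T).
\end{align}
In the same way, the spatial mean $\bar v^n$ of $v^n$ tends to zero in $L^2(0,T)$. We define $A_{ijlm}$ and $a$ by
$$\nabla w^n_{ij}\cdot\nabla w^n_{lm}\rightharpoonup A_{ijlm}\quad\text{in }L^{q/2}(\Omega_T),\qquad a(t,x,\theta)=A_{ijlm}\theta_i\theta_j\theta_l\theta_m .$$
Thus $a\ge0$ is the weak limit of $|\nabla w_\theta^n|^2$, where $w^n_\theta=w^n_{ij}\theta_i\theta_j$.

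\begin{lemm}\label{korn}
We have $v^n_l\partial_mw^n_{ij}\rightharpoonup-A_{lmij}$ in $L^{q/2}(\Omega_T)$, and
\begin{align}\label{avg}
\frac1{|\mathbb S|}\int_{\mathbb S}a\,d\theta=\frac{\E}{d(d+2)} .
\end{align}
\end{lemm}
\begin{proof}
For the first claim, test $-\Delta w^n_{lm}=\partial_mv^n_l$ with $\phi w^n_{ij}$, where $\phi$ is smooth, and use \eqref{w0}. Next, $\partial_jw^n_{ij}=-(v^n_i-\bar v^n_i)$, $\partial_jw^n_{ji}=0$ and $w^n_{ii}=0$. Hence $A_{ijij}=\E$ and $A_{ijji}=A_{iijj}=0$. Since the mean of $\theta_i\theta_j\theta_l\theta_m$ is $(\delta_{ij}\delta_{lm}+\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl})/(d(d+2))$, we get \eqref{avg}.
\end{proof}

\begin{lemm}\label{corr}
Let the scalars $z^n$ and the matrices $Z^n$ be bounded in $L^\infty(\Omega_T)\cap L^2_T(H^1)$ and converge in $L^2(\Omega_T)$ to $z$ and $Z$. Suppose that
\begin{align}\label{z}
(\partial_t+u^n\cdot\nabla-\Delta)z^n=\partial_mu^n_l\,Z^n_{lm}+h^n,
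\end{align}
with $h^n$ bounded in $L^1(\Omega_T)$. Then for all $i,j$ and $\chi\in C_c^\infty(\Omega_T)$,
$$\lim_{n\to\infty}\int_{\Omega_T}\chi\,\nabla z^n\cdot\nabla w^n_{ij}=\int_{\Omega_T}\chi\,Z_{lm}A_{lmij}.$$
\end{lemm}
\begin{proof}
Fix $\sigma>0$ and put $\Theta(r)=\sigma\tanh(r/\sigma)$. Write $w^n$ for $w^n_{ij}$. The function $\chi\Theta(w^n)$ lies in $L^\infty\cap W^{1,s}(\Omega_T)\cap L^2_T(H^1)$, so by mollification it is an admissible test function in \eqref{z}. By \eqref{w0}, $\Theta(w^n)\to0$ and $\Theta'(w^n)\to1$ in $L^r$ for every $r<\infty$. Since $q>2$, H\"older's inequality gives
\begin{align}\label{c1}
u^n\Theta(w^n)\to0,\qquad(\Theta'(w^n)-1)\nabla w^n\to0\qquad\text{in }L^2(\Omega_T).
\end{align}

The time derivative contributes $-\int z^n\partial_t(\chi\Theta(w^n))$. This tends to zero, because $\partial_t(\chi\Theta(w^n))\rightharpoonup0$ in $L^s$ and $z^n\to z$ in the dual space. By \eqref{c1}, the transport term tends to zero, and the diffusion term equals $\int\chi\nabla z^n\cdot\nabla w^n+o(1)$.

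The first term on the right of \eqref{z} contributes
$$-\int u^n_l\,\partial_m(\chi Z^n_{lm})\,\Theta(w^n)-\int\chi Z^n_{lm}\Theta'(w^n)\,u^n_l\partial_mw^n .$$
The first integral tends to zero by \eqref{c1}. In the second, $Z^n\Theta'(w^n)\to Z$ in every $L^r$ with $r<\infty$, and $u^n_l\partial_mw^n\rightharpoonup-A_{lmij}$ in $L^{q/2}$ by Lemma \ref{korn}. So this contribution tends to $\int\chi Z_{lm}A_{lmij}$.

Finally, the contribution of $h^n$ is at most $C\sigma$. We let $n\to\infty$ and then $\sigma\to0$.
\end{proof}

\subsection{The boundary layer estimate}
\begin{prop}\label{key}
Let $1<p<p_0$ and $0\le\chi\in C_c^\infty(\Omega_T)$. Then
\begin{align}\label{k0}
\int_{\Omega_T}\chi\int_{\mathbb S}\big((p-1)a-(k+1-p)\big)\,d\theta\le0 .
\end{align}
\end{prop}
\begin{proof}
Let $0<\alpha<\frac14$. For a large parameter $\Lambda$, set
$$\varepsilon=e^{-\Lambda},\qquad\delta=\varepsilon^p,\qquad y_0=\Lambda^{-1},\qquad Y=[\varepsilon,y_0],\qquad Y'=[\varepsilon/e,\varepsilon]\cup[y_0,ey_0].$$
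Let $\eta(y)$ be the continuous function that equals $1$ on $Y$, vanishes outside $Y\cup Y'$, and is affine in $\log y$ on each interval of $Y'$. Put $\zeta=y\eta^2$. Then
\begin{align}\label{k1}
|\zeta'-1_Y|\le3\eta1_{Y'},\qquad\int_{Y'}\frac{dy}y=2,\qquad\int_\varepsilon^{ey_0}\frac{dy}y\le\Lambda .
\end{align}
The constants $C$ below do not depend on $n$, $\Lambda$ or $\alpha$. The constants $C_\alpha$ may depend on $\alpha$ as well, but not on $n$ or $\Lambda$. Until Step 4 we omit the index $n$ on $L,M,N,\gamma,X,J,\G,v$ and $w$. We use the notation
$$\langle g\rangle=\int_{\Omega_T}\chi\int_{\mathbb S}\int_0^1g\,dy\,d\theta\,dxdt,\qquad W=L|_{y=y_0}-L|_{y=\varepsilon}\ge0 .$$
By Jensen's inequality and $\int_{\mathbb S}M\,d\theta\le1$, for a.e. $(t,x)$ and all $y$ we have
\begin{align}\label{k2}
\int_{\mathbb S}L\,d\theta\le C\Lambda,\qquad\text{and hence}\qquad\int_{\mathbb S}\int_0^{ey_0}L\,dyd\theta\le C .
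\end{align}

Multiply \eqref{L} by $\chi\zeta$ and integrate. On the left we move all derivatives onto $\chi$ and use \eqref{k2}. This gives
\begin{align}\label{k3}
I_0+I_1+I_2+I_3\le C,
\end{align}
where
\begin{align*}
&I_0=\langle\zeta|\nabla_xL|^2\rangle,\qquad I_1=\Big\langle\zeta\frac{\nabla_\theta N\cdot\nabla_\theta M}{(M+\delta)^2}\Big\rangle,\qquad I_2=\Big\langle\frac{\zeta J}{M+\delta}\Big\rangle,\\
&I_3=\big\langle\zeta\big(\gamma\partial_yL-X\cdot\nabla_\theta L+d\gamma(1-e^{-L})\big)\big\rangle .
\end{align*}

\smallskip\noindent\textbf{Step 1: the angular diffusion.} Fix $(t,x,\theta)$. Put $g=|\nabla_\theta L|$ and $K=\int_0^1\zeta g^2dy$. The formula for $N$ and the monotonicity of $M$ give
$$\frac{\nabla_\theta N\cdot\nabla_\theta M}{(M+\delta)^2}(y)\ge g(y)^2-Cg(y)\int_0^yg(y')\,dy' .$$
By \eqref{CS}, $g\le C(\G/\delta)^{1/2}$. Since $p<2$, it follows that $\int_0^\varepsilon g\,dy'\le C\G^{1/2}$. The function $\eta$ is nonincreasing on $[\varepsilon,1]$, so \eqref{k1} implies
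$$\eta(y)\int_0^yg\,dy'\le C\G^{\frac12}+\int_\varepsilon^{ey_0}\eta g\,dy'\le C\G^{\frac12}+(\Lambda K)^{\frac12}.$$
We also have $\int_0^1y\eta g\,dy\le C\Lambda^{-1}K^{1/2}$. Therefore, for large $\Lambda$,
$$\int_0^1\zeta\frac{\nabla_\theta N\cdot\nabla_\theta M}{(M+\delta)^2}\,dy\ge K-C\Lambda^{-1}K^{\frac12}\big(\G^{\frac12}+(\Lambda K)^{\frac12}\big)\ge-C\G .$$
We conclude that
\begin{align}\label{k4}
I_1\ge-C .
\end{align}

\smallskip\noindent\textbf{Step 2: the radial diffusion and the spring force.} For a.e. $(t,x,\theta)$, the function $\rho$ is locally absolutely continuous in $y$, and $\partial_y\rho/(M+\delta)=\partial_y^2L+(\partial_yL)^2$. By \eqref{J} and an integration by parts,
$$\int_0^1\frac{\zeta J}{M+\delta}\,dy=\int_0^1\big(e^{2y}\zeta(\partial_yL)^2-c(y)\partial_yL\big)dy,\qquad c=(e^{2y}\zeta)'+e^{2y}\zeta\Big(\frac{2k}{e^{2y}-1}-d\Big).$$
On $Y'$ we have $|c|\le C\eta$, so the integrand is at least $-C/y$. On $Y$ we have
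$$c\le1+k+Cy_0,\qquad\partial_yL\ge0,\qquad y(\partial_yL)^2\ge2p\,\partial_yL-p^2/y .$$
By \eqref{k2}, $y_0\int_{\mathbb S}W\,d\theta\le C$. Together with \eqref{k1}, these facts give
\begin{align}\label{k5}
I_2\ge\int_{\Omega_T}\chi\int_{\mathbb S}\big((2p-1-k)W-p^2\Lambda\big)d\theta-C .
\end{align}

\smallskip\noindent\textbf{Step 3: the drag.} Integrating by parts in $y$ and $\theta$, we find
$$I_3=-\langle1_Y\gamma L\rangle+\langle\gamma b\rangle,\qquad b=-(\zeta'-1_Y)L-d\zeta(L-1+e^{-L}).$$
We next integrate by parts in $x$, using $\gamma=\theta\cdot\nabla_x(u^n\cdot\theta)$. Throughout this step, every term in which a derivative falls on $\chi$ is bounded by $C$, because of \eqref{k2}.

We have $|\nabla_xb|\le C(\eta1_{Y'}+\zeta)|\nabla_xL|$ and $\int_{Y\cup Y'}(\eta1_{Y'}+\zeta)^2\zeta^{-1}dy\le C$. Young's inequality gives $|\langle\gamma b\rangle|\le\alpha I_0+C_\alpha$. Hence
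$$I_3\ge\langle1_Y(u^n\cdot\theta)\,\theta\cdot\nabla_xL\rangle-\alpha I_0-C_\alpha .$$
Write $u^n=u'+u''+v$, where $u=u'+u''$, the field $u'$ is smooth, and $\|u''\|_{L^2(\Omega_T)}\le\alpha$.

For $u'$ we integrate by parts back again. By \eqref{k2}, its contribution is bounded by $C_\alpha$.

For $u''$ we use $|u''||\nabla_xL|\le\alpha y|\nabla_xL|^2+|u''|^2/(4\alpha y)$. Its contribution is at least $-\alpha I_0-C\alpha\Lambda$.

For $v$ we use $\theta\cdot\nabla_x(v\cdot\theta)=-\Delta w_\theta$. Its contribution equals $-\langle1_Y\nabla w_\theta\cdot\nabla_xL\rangle$ up to a bounded error. Altogether,
\begin{align}\label{k6}
I_3\ge-\langle1_Y\nabla w_\theta\cdot\nabla_xL\rangle-2\alpha I_0-C\alpha\Lambda-C_\alpha .
\end{align}

We spend the rest of $I_0$ through the inequality
$$(1-2\alpha)y|\nabla_xL|^2\ge2p\,\nabla w_\theta\cdot\nabla_xL-\frac{p^2|\nabla w_\theta|^2}{(1-2\alpha)y}\qquad(y\in Y).$$
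Combining it with \eqref{k3}--\eqref{k6}, we arrive at
\begin{align}\label{k7}
(2p-1)\langle1_Y\nabla w_\theta\cdot\nabla_xL\rangle+\int_{\Omega_T}\chi\int_{\mathbb S}\Big((2p-1-k)W-p^2\Lambda-\frac{p^2\Lambda|\nabla w_\theta|^2}{1-2\alpha}\Big)d\theta\le C\alpha\Lambda+C_\alpha .
\end{align}

\smallskip\noindent\textbf{Step 4: the limit $n\to\infty$.} Here $\Lambda$ is fixed. Put $z^n_{ij}=\int_{\mathbb S}\int_Y\theta_i\theta_jL^n\,dyd\theta$, so that
$$\langle1_Y\nabla w^n_\theta\cdot\nabla_xL^n\rangle=\int_{\Omega_T}\chi\,\nabla w^n_{ij}\cdot\nabla z^n_{ij}.$$
Define polynomials $c_{ijlm}(\theta)$ by $\dv_\theta(\theta_i\theta_jX)=c_{ijlm}\partial_mu_l$. Integrating \eqref{L} against $\theta_i\theta_j1_Y(y)$ shows that $z^n_{ij}$ solves \eqref{z} with the matrix
\begin{align}\label{k8}
Z^n_{ijlm}=\int_{\mathbb S}\theta_i\theta_j\theta_l\theta_mW^n\,d\theta+\int_{\mathbb S}\int_Y\big(c_{ijlm}L^n+d\,\theta_i\theta_j\theta_l\theta_m(1-e^{-L^n})\big)dyd\theta .
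\end{align}
The remainder $h^n$ comes from $|\nabla_xL^n|^2$ and from the second line of \eqref{L}. By \eqref{CS}, it satisfies $|h^n|\le C\delta^{-1}(1+\D^n)$.

The functions $z^n$ and $Z^n$ are bounded in $L^\infty$ by \eqref{k2}. They are bounded in $L^2_T(H^1)$ because $|\nabla_xL^n|^2\le C\G^n/\delta$ for every $y$. They converge in $L^2$ by Proposition \ref{comp}, since $L$ is a Lipschitz function of $M$. So Lemma \ref{corr} applies.

From now on, $\rho,M,L,W$ are the functions associated with the limit $\psi$. By \eqref{k2}, the last integral in \eqref{k8} is bounded by $C$. Therefore
$$\lim_{n\to\infty}\langle1_Y\nabla w^n_\theta\cdot\nabla_xL^n\rangle\ge\int_{\Omega_T}\chi\int_{\mathbb S}aW\,d\theta-C .$$
Passing to the limit in \eqref{k7} and dividing by $\Lambda$, we obtain
\begin{align}\label{k9}
\int_{\Omega_T}\chi\int_{\mathbb S}\Big(\big((2p-1)a+2p-1-k\big)\frac W\Lambda-p^2-\frac{p^2a}{1-2\alpha}\Big)d\theta\le C\alpha+\frac{C_\alpha}\Lambda .
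\end{align}

\smallskip\noindent\textbf{Step 5: the limit $\Lambda\to\infty$.} By Proposition \ref{comp} and \eqref{H1}, for a.e. $(t,x,\theta)$ the two quantities
$$K_1=\|\log\rho\|_{L^2(0,1)},\qquad K_2=\int_0^1y^{-p}\rho\,dy$$
are finite. Jensen's inequality gives
$$\log M(y_0)\ge\log y_0+\frac1{y_0}\int_0^{y_0}\log\rho\,dy\ge-\log\Lambda-K_1\Lambda^{\frac12}.$$
Since $L(y_0)=p\Lambda+\log(M(y_0)+\delta)$ and $M(y_0)\le M(1)<\infty$, it follows that $L(y_0)/\Lambda\to p$. On the other hand, $M(\varepsilon)\le\varepsilon^pK_2$, so that $0\le L(\varepsilon)\le\log(1+K_2)$. Thus
$$W/\Lambda\to p\qquad\text{a.e. in }\Omega_T\times\mathbb S .$$
Moreover $0\le W/\Lambda\le p+\log(1+M(1))$. This majorant belongs to $L^r(\Omega_T\times\mathbb S)$ for every $r<\infty$, while $a\in L^{q/2}$ with $q/2>1$. By dominated convergence we may let $\Lambda\to\infty$ in \eqref{k9}, and then $\alpha\to0$. The result is
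$$\int_{\Omega_T}\chi\int_{\mathbb S}\big(p(p-1)a+p(p-1-k)\big)d\theta\le0,$$
which is \eqref{k0}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th2}.} Since $\chi\ge0$ is arbitrary, \eqref{k0} and \eqref{avg} give
$$\E\le d(d+2)\frac{k+1-p}{p-1}\qquad\text{a.e.}$$
Let $p\uparrow p_0$. The fraction tends to $0$ if $k\le1$, and to $k-1$ if $k>1$. This proves \eqref{cap}. If $k\le1$, then $\E=0$, so $\|u^n-u\|_{L^2(\Omega_T)}^2\to\int\E=0$. This applies to a subsequence of any subsequence, which gives relative compactness. \hfill$\Box$

\section{Global existence and optimality}
\subsection{The linear equation}
Let $\mathcal H=L^2(Q;\psi_\infty dRdx)$ and $\mathcal V=\{f\in\mathcal H:\nabla_{x,R}f\in\mathcal H\}$.

\begin{lemm}\label{lin}
Let $u\in L^\infty_T(W^{1,\infty})$ be divergence-free. Let $0\le f_0\in\mathcal H$ satisfy $\int_B\psi_\infty f_0\,dR=1$. Then the Fokker--Planck equation has a unique variational solution $\psi=\psi_\infty f$ with $f\in C([0,T];\mathcal H)\cap L^2_T(\mathcal V)$ and $f(0)=f_0$. The pair $(u,\psi)$ is regular, and
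\begin{align}\label{ent}
H(\psi(t))+\int_{\Omega_t}\D=H(\psi_0)+\int_{\Omega_t}\nabla u:\tau .
\end{align}
On bounded sets, the map $u\mapsto\tau$ is Lipschitz from $L^\infty_T(W^{1,\infty})$ to $L^2(\Omega_T)$, with a constant that does not increase when $T$ decreases.
\end{lemm}
\begin{proof}
The bilinear form
$$(f,\varphi)\mapsto\int_Q\psi_\infty\big(\nabla_{x,R}f\cdot\nabla_{x,R}\varphi+\varphi\,u\cdot\nabla_xf-f\,\nabla u\,R\cdot\nabla_R\varphi\big)$$
is bounded on $\mathcal V$ and satisfies G\aa rding's inequality. J.-L. Lions' theorem \cite[Theorem 10.9]{Br} gives a unique solution, with $\partial_tf\in L^2_T(\mathcal V')$.

Testing with $\min\{f,0\}$ shows that $f\ge0$. Testing with functions of $x$ shows that $\int_B\psi\,dR$ solves a transport-diffusion equation with datum $1$, so it equals $1$. Testing with $\log(f+\sigma)$ and letting $\sigma\to0$ gives \eqref{ent}. The last claim follows from the $\mathcal H$ estimate for the difference of two solutions and the first formula in \eqref{tau}.
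\end{proof}

\subsection{Construction of weak solutions}
\noindent\textbf{Proof of Theorem \ref{th1}.} Let $P_n$ be the orthogonal projection onto divergence-free trigonometric polynomials with frequencies in $[-n,n]^d$. It commutes with derivatives. By the M. Riesz and Calder\'on--Zygmund theorems, it is bounded on $L^r$ uniformly in $n$, for $1<r<\infty$. With $f_0=\psi_0/\psi_\infty$, set
$$f_0^n=\min\{f_0,n\}+\int_B\psi_\infty(f_0-n)_+\,dR .$$
Then $f_0^n$ is bounded, $\int_B\psi_\infty f_0^n\,dR=1$ and $f_0^n\le f_0+1$. By dominated convergence, $\psi_0^n=\psi_\infty f_0^n\to\psi_0$ in $L^1$ and $H(\psi_0^n)\to H(\psi_0)$.

We solve
$$\partial_tu^n=P_n\big(\dv(\tau^n-u^n\otimes u^n)-F(u^n)\big),\qquad u^n(0)=P_nu_0,$$
where $\psi^n$ is given by Lemma \ref{lin} with velocity $u^n$ and datum $f_0^n$. By the Lipschitz property in that lemma, the contraction principle gives a local solution. Adding \eqref{ent} to the kinetic energy identity yields
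\begin{align}\label{en}
\tfrac12\|u^n(t)\|_{L^2}^2+H(\psi^n(t))+\int_{\Omega_t}\big(F(u^n)\cdot u^n+\D^n\big)=\tfrac12\|P_nu_0\|_{L^2}^2+H(\psi_0^n).
\end{align}
So $u^n$ stays bounded in a finite-dimensional space. By Gronwall's lemma, $f^n$ stays bounded in $\mathcal H$ on bounded time intervals. Hence the solution is global.

Fix $T$. By \eqref{en}, \eqref{F} and \eqref{tau}, the sizes $\mathcal N(u^n,\psi^n)$ and the norms $\|u^n\|_{L^q(\Omega_T)}$ and $\|\tau^n\|_{L^2(\Omega_T)}$ are bounded. The equation then bounds $\partial_tu^n$ in $L^s_T(W^{-1,s})$ with $s=\min\{q/2,\,q/(q-1)\}>1$. Thus \eqref{hyp} holds. By Theorem \ref{th2}, Proposition \ref{comp} and a diagonal argument, a subsequence satisfies, for every $T$,
$$u^n\to u\quad\text{in }L^2(\Omega_T)\text{ and a.e.},\qquad\psi^n\to\psi\quad\text{in }L^1((0,T)\times Q).$$

We now pass to the limit in each term. We have $u^n\otimes u^n\to u\otimes u$ in $L^1$, and $F(u^n)\to F(u)$ in $L^1$ by Vitali's theorem. Since $\sqrt{\psi^n}\to\sqrt\psi$ strongly in $L^2$ and $\sqrt{\psi_\infty}\,\nabla_{x,R}\sqrt{f^n}$ converges weakly in $L^2$, we get $\psi_\infty\nabla_{x,R}f^n\rightharpoonup\psi_\infty\nabla_{x,R}f$ in $L^1$. In particular, $\tau^n\rightharpoonup\tau$.

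For a test function $\varphi$, the moments $\int_B\psi^nR_j\partial_{R_i}\varphi\,dR$ are bounded in $L^2_T(H^1)$ by \eqref{tau}. Their gradients therefore converge weakly in $L^2(\Omega_T)$. Together with the strong convergence of $u^n$, this handles the drag term in \eqref{FP}. So both equations hold in the limit.

Finally, \eqref{dt} and the bound on $\partial_tu^n$ give weak equicontinuity in time. Hence $u^n(t)\rightharpoonup u(t)$ in $L^2$ and $\psi^n(t)\rightharpoonup\psi(t)$ in $L^1$ for every $t$. The limits are weakly continuous and attain the initial data. Inequality \eqref{EI} follows from \eqref{en} by lower semicontinuity and Fatou's lemma. \hfill$\Box$

\smallskip
\noindent\textbf{Proof of Corollary \ref{cor}.} The pairs $(u^\nu,\psi^\nu)$ are regular. By \eqref{EI}, their sizes are bounded and $\nu\nabla u^\nu\to0$ in $L^2(\Omega_T)$. The momentum equation bounds $\partial_tu^\nu$ in $L^s_T(W^{-1,s})$ with $s=\min\{2,q/2\}$. The trace of the Reynolds stress is $\E$, so Theorem \ref{th2} gives the first assertion. If $k\le1$, we pass to the limit as in the preceding proof. \hfill$\Box$

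\subsection{Failure of compactness for $k>1$}
\noindent\textbf{Proof of Theorem \ref{th3}.} Let $f^n$ be given by Lemma \ref{lin} with $f_0=1$. Since $k>1$, Lemma \ref{hardy} applies with $(\kappa,\kappa')=(k-2,k)$ and gives $\|f/\beta\|_{\mathcal H}\le C\|f\|_{\mathcal V}$. This justifies integrating by parts first in $R$ and then in $x$:
\begin{align*}
\frac12\frac d{dt}\|f^n\|_{\mathcal H}^2+\|\nabla_{x,R}f^n\|_{\mathcal H}^2&=\frac12\int_Q\psi_\infty(f^n)^2\,\nabla u^nR\cdot\nabla\mathcal U\\
&=-\int_Q\psi_\infty f^n\,(u^n\cdot\nabla\mathcal U)\,(R\cdot\nabla_xf^n)\le C_k\lambda\|f^n\|_{\mathcal V}^2 .
\end{align*}
Choose $\lambda=1/(2C_k)$. By Gronwall's lemma, $f^n$ is bounded in $L^\infty_T(\mathcal H)\cap L^2_T(\mathcal V)$ uniformly in $n$.

For $k>1$ we also have $\int_B\psi_\infty|\nabla\mathcal U|^2dR<\infty$. The formula for $\tau$ in \eqref{eq0} then gives $\|\nabla\tau^n\|_{L^2(\T)}\le C\|\nabla_xf^n\|_{\mathcal H}$. Hence $\int_{\Omega_t}\nabla u^n:\tau^n=-\int_{\Omega_t}u^n\cdot\dv\tau^n$ is bounded, and \eqref{ent} bounds $H(\psi^n)$ and $\|\D^n\|_{L^1(\Omega_T)}$. Since $|u^n|\le\lambda$ and $\partial_tu^n=0$, condition \eqref{hyp} holds. Finally, $u^n\rightharpoonup0$ and $|u^n|^2\rightharpoonup\lambda^2/2$. \hfill$\Box$

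\end{document}
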